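# Unconditional value-distribution of symmetric square and symmetric power $L$-functions at arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebacque, Matsumoto and Umegaki proved under GRH that $\log L(\sigma,\mathrm{Sym}^2f)$ has a limiting density for $\sigma>1/2$, as $f$ runs over newforms of small weight and prime power level. We remove GRH in the whole range $\sigma>1/2$, allow every even weight and every level, and bound the discrepancy. The main input is a Lindelöf-on-average bound for the second moment of symmetric square $L$-functions at arbitrary level. We also treat every higher symmetric power, unconditionally in an explicit part of the critical strip and under GRH for all $\sigma>1/2$.

## 1. Results

Fix an even integer $k\ge2$. Let $\mathcal F_N$ be the set of normalized newforms of weight $k$ on $\Gamma_0(N)$, and put $\|f\|^2=\int_{\Gamma_0(N)\backslash\mathbb H}|f|^2y^{k-2}dx\,dy$. For $p\nmid N$ write $\lambda_f(p)=2\cos\theta_p(f)$ with $\theta_p(f)\in[0,\pi]$. As in [LMU], we study
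$$L_r(s,f)=\prod_{p\nmid N}\prod_{h=0}^r\bigl(1-e^{i(r-2h)\theta_p(f)}p^{-s}\bigr)^{-1}.$$
We write $L(s,\mathrm{Sym}^rf)$ for the $L$-function with all its finite Euler factors.

Let $\mathbf P_N$, with expectation $\mathbf E_N$, be one of the following two probability measures on $\mathcal F_N$. To each we attach independent random angles $\Theta_p\in[0,\pi]$, with expectation $\mathbb E$.

- *Harmonic measure.* The mass of $f$ is proportional to $\|f\|^{-2}$, and $\Theta_p$ has the Sato–Tate law $\frac2\pi\sin^2\theta\,d\theta$.
- *Uniform measure.* Here $\Theta_p$ has the Plancherel law $\frac{1+1/p}{1-2p^{-1}\cos2\theta+p^{-2}}\cdot\frac2\pi\sin^2\theta\,d\theta$.

For $\sigma>1/2$ put
$$U_m(\theta)=\sum_{h=0}^me^{i(m-2h)\theta},\qquad g_p(\theta)=\sum_{\nu\ge1}\frac{U_r(\nu\theta)}{\nu p^{\nu\sigma}},\qquad S=\sum_{p\nmid N}g_p(\Theta_p).$$
By Lemma 11, $S$ has a smooth density $\mathcal M_N=\mathcal M_{r,\sigma,N}$.

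### Previous results

The main theorem of [LMU] assumes GRH. It gives the limit law for $r=1,2$, harmonic measure, $k\in\{2,4,6,8,10,14\}$ and prime power level. The later paper of Lebacque, Matsumoto, Mine and Umegaki [LMMU] keeps these hypotheses, and for $r\ge3$ treats only linear test functions. Both papers name as their ultimate objective a formula under GRH for all $r$ and for test functions of exponential growth.

For $r=1$, weight $2$ and prime level, Mine [Mi] proved the limit law unconditionally. His discrepancy bounds are $(\log N)^{-\sigma}$ for $\sigma<1$, $\log\log N\log\log\log N/\log N$ for $\sigma=1$, and $\log\log N/\log N$ for $\sigma>1$.

For $r\ge2$ there are results at $\sigma=1$, for example [CM, X], and zero-density estimates near $\Re s=1$ [KM, X]. Yin [Y] recently proved a zero-density estimate for $r=2$ in the weight aspect. I know of no earlier unconditional limit law in the level aspect with $r\geq2$ and $\sigma<1$.

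### New results

Put
$$\sigma_1=\sigma_2=\frac12,\qquad \sigma_r=1-\frac1{r^2+2r+4}\quad(r\ge3),$$
$$R_\sigma(N)=\begin{cases}(\log N)^\sigma&\text{if }1/2<\sigma<1,\\ \log N/\log\log N&\text{if }\sigma=1,\\ \log N&\text{if }\sigma>1.\end{cases}$$

**Theorem 1.** *Fix $r\ge1$ and $\sigma>\sigma_r$, and let $N\to\infty$ through all positive integers. For either measure, (a) and (b) hold unconditionally.*

*(a) We have*
$$\sup_{u\in\mathbb R}\Bigl|\mathbf P_N\bigl(\log|L_r(\sigma,f)|\le u\bigr)-\int_{-\infty}^u\mathcal M_N(v)\,dv\Bigr|\ll_{k,r,\sigma}\frac{\|\mathcal M_N\|_\infty}{R_\sigma(N)}.$$
*Here $\|\mathcal M_N\|_\infty\ll1$ if $N$ has a bounded number of distinct prime factors.*

*(b) There are $\delta>0$ and sets $\mathcal E_N\subset\mathcal F_N$ with $\mathbf P_N(\mathcal E_N)\ll N^{-\delta}$ such that $L_r(\sigma,f)>0$ for $f\notin\mathcal E_N$, and*
$$\mathbf E_N\bigl[1_{f\notin\mathcal E_N}\Psi(\log L_r(\sigma,f))\bigr]-\int_{\mathbb R}\Psi(u)\mathcal M_N(u)\,du\longrightarrow0$$
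*for every continuous $\Psi$ with $\Psi(u)\ll e^{a|u|}$ for some $a$.*

*(c) Under GRH for the functions $L(s,\mathrm{Sym}^rf)$, both statements hold for every $\sigma>1/2$, with $\mathcal E_N$ the set of $f$ for which $L(s,\mathrm{Sym}^rf)$ has a pole.*

We have $\mathcal M_{q^m}=\mathcal M_q$. Also $\mathcal M_q\to\mathcal M_1$ weakly as the prime $q\to\infty$, since $g_q\ll q^{-\sigma}$. So the cases $r=1,2$ give the main theorem of [LMU] without GRH, their $M$-function being $\sqrt{2\pi}$ times the limiting density. Compactly supported Riemann integrable test functions follow by sandwiching.

Part (c) achieves the objective stated in [LMU, LMMU], for continuous test functions. Part (a) also sharpens Mine's bounds at real points $\sigma\ge1$. For $r\ge3$, the range $1/2<\sigma\le\sigma_r$ remains conditional.

The key estimate is the following.

**Theorem 2.** *There is a constant $A$ such that, for every $N\ge1$, $t\in\mathbb R$ and $\varepsilon>0$,*
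$$\sum_{f\in\mathcal F_N}|L(\tfrac12+it,\mathrm{Sym}^2f)|^2\ll_{k,\varepsilon}N^{1+\varepsilon}(1+|t|)^A.$$

Iwaniec and Michel [IM] proved this for squarefree $N$, and Blomer [Bl] treated prime level with real nebentypus. For higher prime powers, the results I know concern the first moment; see [Liu] and the work of Balkanova cited there.

Finally, [LMMU] conjectured that the density depends only on the parity of $r$. This is false.

**Proposition 3.** *Take the harmonic measure. If $r\ge3$, $r_0\in\{1,2\}$ and $r\equiv r_0\pmod2$, then $\mathcal M_{r,\sigma,N}\ne\mathcal M_{r_0,\sigma,N}$ for all $\sigma>1/2$ and all $N$.*

**Methods.** We prove Theorem 2 by applying Bessel's inequality to a version of Shimura's theta integral [Sh]. As in Nelson's work [Ne], we bound the theta factor pointwise. What remains is a variance of Jacobi symbols. For this we use Heath-Brown's large sieve, as [IM] do, and Soundararajan's treatment of Gauss sums [So]. Section 5 uses the duality method of [DK, KM]. For $\sigma<1$, Section 7 follows the moment method of [LLR, Mi].

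**Conventions.** Implied constants may depend on $k,r,\varepsilon$ and on fixed abscissae such as $\sigma$. The constants $A$ and $\varepsilon$ may change from line to line. We write $e(x)=e^{2\pi ix}$. We fix a smooth $\rho\geq0$ supported in $[1/2,2]$ with $\sum_{i\in\mathbb Z}\rho(u/2^i)=1$ for $u>0$. Dyadic parameters run over $1,2,4,\dots$.

## 2. Standard inputs

We use Deligne's bound, and the approximate functional equation and convexity bound [IK, Ch. 5]. We also use the following facts.

- $\|f\|^2=N^{1+o(1)}$ by [HL], and $|\mathcal F_N|=N^{1+o(1)}$. So every form has mass $N^{-1+o(1)}$ for either measure.
- If $f$ is not CM, then $\mathrm{Sym}^rf$ is cuspidal automorphic, with the expected local parameters [NT]. If $f$ is CM, then $L(s,\mathrm{Sym}^rf)$ is a product of Hecke $L$-functions. The local roots of these $L$-functions, and of their Rankin–Selberg products, have modulus at most $1$.
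- $L(s,\mathrm{Sym}^2f)$ is entire [GJ]. If $p^a\|N$, its conductor exponent at $p$ is at most $a+1$, with equality only for odd $a$ [NPS, Prop. 2.5]. So its conductor is at most $N_*^2$, where
$$N_*=\prod_{p^a\|N}p^{\lceil a/2\rceil}.$$

There are $O(N^{1/2+\varepsilon})$ CM forms in $\mathcal F_N$. Indeed, each comes from a Hecke character of conductor $\mathfrak f$ of an imaginary quadratic field $K$, with $|d_K|\,\mathrm N\mathfrak f=N$. There are $O(N^\varepsilon)$ pairs $(K,\mathfrak f)$. The infinity type and the restriction to rational integers are prescribed. This leaves at most $h_K\mathrm N\mathfrak f/\varphi(m)\ll N^{1/2+\varepsilon}$ characters, where $m\mathbb Z=\mathfrak f\cap\mathbb Z$, so that $m^2\ge\mathrm N\mathfrak f$.

For $\theta=(\theta_p)_{p\nmid N}$ put $\lambda_\theta(n)=\prod_{p^\nu\|n}U_\nu(\theta_p)$. Let $\mathcal V(Z)$ be the span of the functions $\theta\mapsto\lambda_\theta(n)$ with $n\le Z$ and $(n,N)=1$. The Hecke relations give $\mathcal V(Z)\mathcal V(Z')\subset\mathcal V(ZZ')$. An even trigonometric polynomial in $\theta_p$ of degree at most $\nu$ lies in $\mathcal V(p^\nu)$.

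**Lemma 4.** *If $N$ is large, $\Phi\in\mathcal V(N^{1/20})$ and $\|\Phi\|_\infty\le N^{1/10}$, then*
$$\mathbf E_N\Phi(\theta(f))=\mathbb E\,\Phi(\Theta)+O(N^{-1/12}).$$

*Proof.* The $\lambda_\theta(n)$ are orthonormal for the product Sato–Tate measure, so the coefficients of $\Phi$ are bounded by $\|\Phi\|_\infty$. It therefore suffices to show, for $(n,N)=1$, that
$$\mathbf E_N\lambda_f(n)=\mathbb E\lambda_\Theta(n)+O(n^2N^{-1/3}).\tag{1}$$
The main term is $1_{n=1}$ in the harmonic case and $n^{-1/2}1_{n=\square}$ in the uniform case.

By [BBDDM, Prop. 4.1], $\sum_f\lambda_f(n)\|f\|^{-2}$ is a constant depending only on $k,N$ times
$$\sum_{LM=N}\mu(L)M\prod_{p^2\mid M}(1-p^{-2})\sum_{\ell\mid L^\infty,\ (\ell,M)=1}\frac{\Delta_M(\ell^2,n)}{\ell},$$
where $\Delta_M$ is the Petersson sum of level $M$. Weil's bound and $J_{k-1}(x)\ll x^{2/3}$ give $\Delta_M(\ell^2,n)=1_{\ell^2=n}+O((\ell^2n)^{1/3}/M)$. So the display equals $B(N)1_{n=1}+O(n^{1/3}N^\varepsilon)$, where
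$$B(N)=\sum_{LM=N}\mu(L)M\prod_{p^2\mid M}(1-p^{-2})\asymp\varphi(N).$$
This proves (1) for the harmonic measure.

The Eichler–Selberg formula ([Se, Prop. 4 and its proof]; see also [Pe, §1]) shows that the trace of $n^{(1-k)/2}T_n$ on $S_k(\Gamma_0(M))$ is
$$\tfrac{k-1}{12}\,n^{-1/2}1_{n=\square}\,M\prod_{p\mid M}(1+p^{-1})+O(n^2M^{1/2+\varepsilon}).$$
Convolving in $M$ with $\mu*\mu$ isolates the newforms. This gives
$$\sum_f\lambda_f(n)=\tfrac{k-1}{12}B(N)n^{-1/2}1_{n=\square}+O(n^2N^{1/2+\varepsilon}),$$
and (1) follows for the uniform measure. ∎

## 3. A variance estimate for Jacobi symbols

For a nonzero integer $m$, let $\chi_m$ be the primitive character attached to $\mathbb Q(\sqrt m)$. It is trivial when $m$ is a square.

**Lemma 5.** *Let $\Delta\neq0$ be an integer, and let $\Delta_0$ be the positive squarefree integer for which $|\Delta|/\Delta_0$ is a square. For $H\ge1$ and $1/2\le\Re s\le3/4$,*
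$$\sum_{0<|h|\le H}|L(s,\chi_{h\Delta})|^2\ll(H\Delta_0)^\varepsilon\bigl(H+\sqrt{H\Delta_0}\bigr)|s|.$$

*Proof.* Heath-Brown [HB, Cor. 2] proved that
$$\sum_\chi\Bigl|\sum_{n\le X}a_n\chi(n)\Bigr|^2\ll(QX)^\varepsilon(Q+X)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|,$$
where $\chi$ runs over real primitive characters of conductor at most $Q$.

Write $h=h_0h_1h_2^2$, where $h_0h_1$ is squarefree, $h_0\mid2\Delta_0$, $(h_1,2\Delta_0)=1$ and $h_1\equiv1\pmod4$. Here $h_0$ and $h_1$ may have either sign. Fix $h_0$ and $h_2$. Then $\chi_{h\Delta}=\chi_{h_0\Delta}\chi_{h_1}$ has conductor at most $4\Delta_0H/h_2^2$.

Apply the approximate functional equation, and separate the conductor from the weight by Mellin inversion. This reduces us to sums $\sum_{n\le X}a_n\chi_{h_1}(n)$, where $|a_n|\le n^{-1/2}$, the $a_n$ do not depend on $h_1$, and $X\ll(|s|\Delta_0H)^{1/2+\varepsilon}/h_2$. By Heath-Brown's inequality, the sum over $h_1$ is
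$$\ll(|s|H\Delta_0)^\varepsilon\bigl(H/h_2^2+\sqrt{|s|H\Delta_0}/h_2\bigr).$$
Now sum over $h_0$ and $h_2$. ∎

Let $c_o$ denote the odd part of $c\ge1$. Call $\xi(c,d)$ *admissible* if it is $O(1)$, depends only on $v_2(c)$, $c_o\bmod8$ and $d\bmod8$, and vanishes when $c$ and $d$ are both even. For a coset $\ell\in\Gamma_0(N)\backslash SL_2(\mathbb Z)$, write $(c,d)\in\ell$ if $(c,d)$ is the bottom row of a matrix in $\ell$.

**Lemma 6.** *Let $\xi$ be admissible and $1\le C\le2D$. Let $W(v,x)$ be smooth on $(0,\infty)\times\mathbb R$ and zero unless $v\le1$ and $|x|\le2$. Suppose its derivatives of order at most $10$ are bounded by $1$. Then*
$$\sum_\ell\Bigl|\sum_{\substack{(c,d)\in\ell\\c>0}}\xi(c,d)\Bigl(\frac d{c_o}\Bigr)W\Bigl(\frac cC,\frac dD\Bigr)\Bigr|^2\ll(ND)^\varepsilon\Bigl(C^{1/2}D^{3/2}+\frac{CD^2}{N_*}\Bigr).$$

*Proof. Step 1: reduction to progressions.* Two coprime pairs lie in the same coset exactly when $N\mid c_1d_2-c_2d_1$. So a coset determines, and is determined by, $g=(c,N)$ together with the residue $d\,(c/g)^{-1}$ modulo $M=N/g$. The summand vanishes if $(c,d)>1$, so we may drop coprimality.

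Fix $g$ and put $Q=\mathrm{lcm}(8,M)$. Write the odd part of $g$ as $g_0g_1$, with $g_0\mid Q^\infty$ and $(g_1,Q)=1$. For each possible value $a=v_2(c)$ we have $c=2^ag_0n$, where $n$ runs over the multiples of $g_1$ coprime to $Q$.

By Cauchy–Schwarz we may fix $a$ and insert a dyadic weight $\rho(n/K)$, at the cost of logarithms. The nonzero pieces have $2^ag_0K\le2C$, and hence
$$K\le2C,\qquad K/g_1\le2C/g.\tag{2}$$
The coset is now specified by $dn^{-1}\bmod M$. At the cost of a factor $8$, we refine this to $d\equiv bn\pmod Q$.

For odd $n$, let $\iota_n$ be $1$ or $i$ according as $n\equiv1$ or $3\pmod4$. On our progression $(\frac d{g_0})=(\frac b{g_0})(\frac n{g_0})$. Quadratic reciprocity and expansion in characters modulo $8$ therefore give
$$\xi(c,d)\Bigl(\frac d{g_0}\Bigr)=\bar\iota_n\sum_{u\in\{\pm1,\pm2\}}\alpha_u(b)\Bigl(\frac{ug_0}n\Bigr),\qquad\alpha_u(b)\ll1.$$
So it suffices to bound, for each $u$,
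$$\Sigma=\sum_{b\bmod Q}\Bigl|\sum_{\substack{g_1\mid n\\(n,Q)=1}}\bar\iota_n\Bigl(\frac{ug_0}n\Bigr)\rho\Bigl(\frac nK\Bigr)\sum_{d\equiv bn\ (Q)}\Bigl(\frac dn\Bigr)W\Bigl(\frac{2^ag_0n}C,\frac dD\Bigr)\Bigr|^2.$$

*Step 2: Poisson summation.* Put $\Delta=ug_0Q$ and $H=QK/D\le4Q$. Define
$$G_h(n)=\bar\iota_n\sum_{m\bmod n}\Bigl(\frac mn\Bigr)e\Bigl(\frac{hm}n\Bigr),\qquad w_h(v)=\rho(v)\int_{\mathbb R}W\Bigl(\frac{2^ag_0Kv}C,x\Bigr)e\Bigl(-\frac{hx}{Hv}\Bigr)dx.$$
Apply Poisson summation to each class $d\equiv bn+Qm\pmod{Qn}$. The expression inside the absolute value becomes $\frac DQ\sum_{h\in\mathbb Z}e(hb/Q)A_h$, where
$$A_h=\sum_{n\text{ odd},\ g_1\mid n}\Bigl(\frac\Delta n\Bigr)\frac{G_h(n)}n\,w_h\Bigl(\frac nK\Bigr).$$
Since $H\le4Q$, Parseval and Cauchy–Schwarz give
$$\Sigma=\frac{D^2}Q\sum_{j\bmod Q}\Bigl|\sum_{h\equiv j\ (Q)}A_h\Bigr|^2\ll\frac{D^2}Q\sum_h\Bigl(1+\frac{|h|}H\Bigr)^2|A_h|^2.\tag{3}$$

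*Step 3: the coefficients $A_h$.* The function $G_h$ is multiplicative, and $|G_h(n)|\le n$. Also $G_0(n)=0$ unless $n$ is a square. At most $(2K/g_1)^{1/2}$ positive squares up to $2K$ are divisible by $g_1$, so $A_0\ll(K/g_1)^{1/2}$.

Let $h\ne0$. For $p\nmid2h$ we have $G_h(p)=(\frac hp)\sqrt p$, and $G_h(p^\nu)=0$ for $\nu\ge2$. Hence
$$\sum_{n\text{ odd},\ g_1\mid n}\Bigl(\frac\Delta n\Bigr)\frac{G_h(n)}{n^{1/2+s}}=L(s,\chi_{h\Delta})E_h(s),$$
where the Euler factor of $E_h$ at $p\nmid hQg_1$ is $1-p^{-2s}$. For $\Re s\ge1/2+\varepsilon$, the bound $|G_h(n)|\le n$ shows that every other factor is $O(p^{v_p(g_1)(1/2-\Re s)})$. Thus $E_h$ is holomorphic there, with $E_h(s)\ll(N|h|)^\varepsilon g_1^{1/2-\Re s}$.

Integration by parts in $x$ gives $w_h^{(j)}\ll(1+|h|/H)^{-3}$ for $j\le3$. Apply Mellin inversion and move to $\Re s=1/2+\varepsilon$. We cross a pole, at $s=1$, only if $h\Delta$ is a square. We obtain
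$$A_h\ll\frac{(ND|h|)^\varepsilon}{(1+|h|/H)^3}\Bigl(\int_{(1/2+\varepsilon)}|L(s,\chi_{h\Delta})|\frac{|ds|}{|s|^3}+1_{h\Delta=\square}\sqrt{K/g_1}\Bigr).$$

*Step 4: summation over $h$.* We suppress factors $(ND)^\varepsilon$. Every prime dividing $\Delta$ divides $Q$, so $\Delta_0\le Q$. Apply Lemma 5 in dyadic ranges of $h$; this also covers $H<1$. The integrals contribute to (3)
$$\ll\frac{D^2}Q\bigl(H+\sqrt{H\Delta_0}\bigr)\ll D^2\sqrt{H/Q}\ll C^{1/2}D^{3/2}.$$

The remaining terms have $|h|=\Delta_0j^2$ with $j\ge0$. By (2) and $Qg\ge N$, they contribute
$$\ll\frac{D^2}Q\cdot\frac K{g_1}\bigl(1+\sqrt{H/\Delta_0}\bigr)\ll\frac{CD^2}N\sqrt{Q/\Delta_0}.$$
For odd $p\mid Q$ we have $v_p(\Delta)=v_p(g)+v_p(M)=v_p(N)$. Hence $v_p(Q/\Delta_0)\le2\lfloor v_p(N)/2\rfloor$. Also $v_2(Q)\le2\lfloor v_2(N)/2\rfloor+3$. Therefore $Q/\Delta_0\le8(N/N_*)^2$, and the last display is $O(CD^2/N_*)$. ∎

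## 4. Proof of Theorem 2

### Theta functions

Let $h_j$ be the $L^2(\mathbb R)$-normalized multiple of $\mathsf H_{2j}(2\sqrt\pi u)e^{-2\pi u^2}$, where $\mathsf H_m$ is the Hermite polynomial. The $h_j$, $j\geq0$, form an orthonormal basis of the even functions, and $h_j(u)\ll(1+j)^A(1+u^2)^{-1}$. For $\mu\in\{0,1\}$ and $z=x+iy$ put
$$\vartheta_{\mu,j}(z)=y^{1/4}\sum_{n\in\mathbb Z+\mu/2}h_j(n\sqrt y)\,e(n^2x).$$
Then
$$\vartheta_{\mu,j}(z)\ll(1+j)^Ay^{1/4}\qquad(y\ge1/2).\tag{4}$$
For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ write $(\Phi|_\kappa\gamma)(z)=e^{-i\kappa\arg(cz+d)}\Phi(\gamma z)$.

**Lemma 7.** *There are admissible $\xi_0,\xi_1$ such that, for all $j\ge0$ and all $\gamma\in SL_2(\mathbb Z)$ with $c>0$,*
$$\vartheta_{0,j}|_{2j+1/2}\,\gamma=\Bigl(\frac d{c_o}\Bigr)\sum_{\mu=0,1}\xi_\mu(c,d)\,\vartheta_{\mu,j}.$$

*Proof.* Write $\gamma z=a/c-1/(c(cz+d))$. Apply Poisson summation modulo $c$, and substitute $n\mapsto dn$ in the resulting Gauss sums. This gives
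$$\sum_ne(n^2\gamma z)=\Bigl(\frac{cz+d}{2i}\Bigr)^{1/2}\sum_m\kappa_m\,e\Bigl(\frac{m^2z}4\Bigr),\qquad\kappa_m=\frac1{\sqrt c}\sum_{n\bmod c}e\Bigl(\frac{d(2n+m)^2}{4c}\Bigr).$$
Clearly $\kappa_m$ depends only on $m\bmod2$. With $\mathcal G(d,q)=\sum_{n\bmod q}e(dn^2/q)$, we have $\kappa_0=c^{-1/2}\mathcal G(d,c)$ and $\kappa_0+\kappa_1=\frac12c^{-1/2}\mathcal G(d,4c)$. Moreover
$$\mathcal G(d,2^\nu c_o)=\Bigl(\frac{2^\nu d}{c_o}\Bigr)\iota_{c_o}\sqrt{c_o}\;\mathcal G(c_od,2^\nu).$$
In our cases $d$ is odd or $\nu\le2$. So $\mathcal G(c_od,2^\nu)$ is $O(2^{\nu/2})$ and depends only on $\nu$ and $c_od\bmod8$. This proves the case $j=0$.

The raising operator $\mathsf R_\kappa=iy\partial_x+y\partial_y+\kappa/2$ satisfies $\mathsf R_\kappa(\Phi|_\kappa\gamma)=(\mathsf R_\kappa\Phi)|_{\kappa+2}\gamma$. Take $\kappa=2j+1/2$ and $v=2\sqrt\pi u$. On a summand of $\vartheta_{\mu,j}$, the operator replaces $h_j$ by
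$$\tfrac12(-v^2+v\partial_v+2j+1)h_j=-\tfrac14(v-\partial_v)^2h_j,$$
which is a nonzero multiple of $h_{j+1}$. The lemma follows by induction. ∎

### A mean value

Fix a smooth $\psi_0\ge0$ supported in $[1,2]$ with $\int\psi_0(y)\,dy/y=1$. Put $\rho_1(u)=\int\rho(u\sqrt y)\psi_0(y)\,dy/y$. Then $\sum_X\rho_1(n/X)=1$ for $n\ge1$, where $X$ is dyadic. For $r=1,2$ define
$$T_{f,X}(s)=\sum_n\lambda_f(n^r)\,n^{-s}\rho_1(n/X).$$

**Proposition 8.** *For $r=1,2$, dyadic $X$ and $1/2\le\Re s\le3$,*
$$\sum_{f\in\mathcal F_N}|T_{f,X}(s)|^2\ll(NX)^\varepsilon\,NX^{1-2\Re s}\,(1+X/N_*)\,(1+|s|)^A.$$

*Proof.* For $r=1$ this follows from the spectral large sieve [DI, Thm. 2],
$$\sum_f\|f\|^{-2}\Bigl|\sum_{n\le X}a_n\lambda_f(n)\Bigr|^2\ll(1+X^{1+\varepsilon}/N)\sum|a_n|^2.$$

Let $r=2$. The case $X=1$ is trivial, so let $X\ge2$. Put $\psi(y)=y^{s/2+1/4}\psi_0(y)$, and let $\Gamma_\infty$ be the stabilizer of $\infty$ in $SL_2(\mathbb Z)$. Define
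$$\Phi_j(z)=\vartheta_{0,j}(z)\,\psi(X^2y),\qquad P_j=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\Phi_j|_k\gamma.$$
The sum is locally finite, and $P_j$ has compact support modulo $\Gamma_0(N)$.

*The norm of $P_j$.* Let $z$ lie in the standard fundamental domain of $SL_2(\mathbb Z)$, and let $\ell=\Gamma_0(N)\tau$. Terms with $c=0$ do not contribute to $(P_j|_k\tau)(z)$, because $X^2y>2$. Put $C=X/\sqrt y$, $D=X\sqrt y$, and
$$V(\zeta)=e^{i(2j+1/2-k)\arg\zeta}\psi(|\zeta|^{-2}),\qquad W(v,u)=V(vz/y+u).$$
Lemma 7 gives
$$(P_j|_k\tau)(z)=\sum_\mu\vartheta_{\mu,j}(z)\sum_{(c,d)\in\ell,\ c>0}\xi_\mu(c,d)\Bigl(\frac d{c_o}\Bigr)W\Bigl(\frac cC,\frac dD\Bigr).$$
The function $V$ is supported in $2^{-1/2}\le|\zeta|\le1$, and $|z/y|\le2/\sqrt3$. So $W$ satisfies the hypotheses of Lemma 6 after division by $O((1+j+|s|)^A)$. Also $C\le2D$, and the sum is empty if $y>X^2$.

We have $C^{1/2}D^{3/2}=X^2y^{1/2}$ and $CD^2=X^3y^{1/2}$. Sum over $\ell$ using Lemma 6, apply (4), and integrate over $z$:
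$$\|P_j\|^2\ll(1+j+|s|)^A(NX)^\varepsilon X^2\Bigl(1+\frac X{N_*}\Bigr)\int_{1/2}^{X^2}y^{1/2}\cdot y^{1/2}\,\frac{dy}{y^2}.\tag{5}$$
The last integral is $O(\log X)$.

*The inner products.* Let $F_f=y^{k/2}f$. Unfolding gives
$$\langle P_j,F_f\rangle=2\sum_{n\ge1}\lambda_f(n^2)\int_0^\infty h_j(n\sqrt y)\,(n\sqrt y)^{k-1}e^{-2\pi n^2y}\,\psi(X^2y)\,y^{-1/4}\frac{dy}y.$$
Expand the even, smooth, compactly supported function
$$|u|^{1-k-s}e^{2\pi u^2}\rho(|u|)=\sum_jc_jh_j(u).$$
Integration by parts with the Hermite operator gives $c_j\ll_B(1+|s|)^{2B}(1+j)^{-B}$ for every integer $B\ge0$. So we may sum over $j$ under the integral, and we find
$$\sum_jc_j\langle P_j,F_f\rangle=2X^{s+1/2}\,T_{f,X}(s).$$
The $F_f$ are orthogonal, and $\|F_f\|^2\ll N^{1+\varepsilon}$. Minkowski's and Bessel's inequalities give
$$X^{\Re s+1/2}\Bigl(\sum_f|T_{f,X}(s)|^2\Bigr)^{1/2}\ll N^{1/2+\varepsilon}\sum_j|c_j|\,\|P_j\|.$$
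Now insert (5). ∎

### Conclusion of the proof

We prove the bound of Theorem 2 for both $r=1$ and $r=2$. In both cases the conductor $q_f$ is at most $N_*^2$.

Write $L(s,\mathrm{Sym}^rf)=J_f(s)\sum_n\lambda_f(n^r)n^{-s}$. Then $J_f=1$ for $r=1$. For $r=2$, $J_f(s)$ is $\zeta(2s)$ with its factors at $p\mid N$ modified. Thus $J_f$ is holomorphic and $O(N^\varepsilon)$ for $\Re s\ge1/2+\varepsilon$.

Let $L_\infty$ be the gamma factor. For $\Re s=1/2$, the functional equation gives $|L(s,\mathrm{Sym}^rf)|\le|I_f(s)|+|I_f(1-s)|$, where
$$I_f(s)=\sum_X\frac1{2\pi i}\int_{(2)}T_{f,X}(s+w)\,J_f(s+w)\,q_f^{w/2}\,\frac{L_\infty(s+w)}{L_\infty(s)}\,e^{w^2}\frac{dw}w.$$
For $X\le N_*$, move the contour to $\Re w=\varepsilon$. Stirling's formula, Minkowski's inequality and Proposition 8 give
$$\Bigl(\sum_f|I_f(s)|^2\Bigr)^{1/2}\ll N^{1/2+\varepsilon}(1+|s|)^A\Bigl(\sum_{X\le N_*}1+\sum_{X>N_*}X^\varepsilon(N_*/X)^{3/2}\Bigr).$$
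The last bracket is $O(N^\varepsilon)$. ∎

## 5. Higher symmetric powers

Let $\mathcal F_N^\circ$ be the set of non-CM forms in $\mathcal F_N$.

**Proposition 9.** *For $r\ge3$ and $\sigma_r<\beta<1$,*
$$\sum_{f\in\mathcal F_N^\circ}|L(\beta+it,\mathrm{Sym}^rf)|^2\ll N^{1+\varepsilon}(1+|t|)^A.$$

*Proof.* Write $\Pi_f=\mathrm{Sym}^rf$. It is cuspidal and self-dual.

*Conductors.* We claim that $\Pi_f$ and $\Pi_f\times\Pi_g$ have conductors at most $N^r$ and $N^{r(r+1)}$. If $p\|N$, the local representations are unramified twists of Steinberg, and the exponents are $r$ and $r(r+1)$.

Suppose $p^a\|N$ with $a\ge2$. The local Weil representation of $f$ is either irreducible or of the form $\chi\oplus\chi^{-1}$. In each case its upper ramification breaks are at most $a/2-1$. The same holds for $g$, and hence for tensor constructions from the two. Such a construction of dimension $n$ has exponent at most $na/2$. The claim follows since $(r+1)/2\le r$.

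*Multiplicity.* Suppose $\Pi_f\cong\Pi_g$. Then the $\ell$-adic representations satisfy $\mathrm{Sym}^r\varrho_f\cong\mathrm{Sym}^r\varrho_g$. The Zariski closure of the image of $\varrho_f$ contains $SL_2$ [Ri]. So $\mathrm{ad}^0\varrho_f$ is the only three-dimensional irreducible constituent of $\mathrm{End}(\mathrm{Sym}^r\varrho_f)$.

Thus $f$ and $g$ have the same adjoint lift, and they are twists of each other [Ra, Thm. 4.1.2]. The twisting character is real and unramified outside $N$. So for each $f$ there are $O(N^\varepsilon)$ such $g$.

*A large sieve.* Fix a small $\varepsilon<\beta-\sigma_r$ and a large $P_0=P_0(r,\varepsilon)$. Define a completely multiplicative function $a_f$ by $a_f(p)=\lambda_f(p^r)$ if $p>P_0$ and $p\nmid N$, and $a_f(p)=0$ otherwise. Then $|a_f(n)|\le n^\varepsilon$.

Comparing Euler products, $\sum a_f(n)n^{-s}$ and $\sum a_f(n)a_g(n)n^{-s}$ equal $L(s,\Pi_f)$ and $L(s,\Pi_f\times\Pi_g)$ up to correction factors. These factors and their inverses are holomorphic and $O(N^\varepsilon)$ in $\Re s\ge1/2+\varepsilon$. If $\Pi_f\not\cong\Pi_g$, Mellin inversion and convexity give
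$$\sum_na_f(n)a_g(n)e^{-n/Z}\ll(NZ)^{O(\varepsilon)}N^{r(r+1)/4}Z^{1/2}.$$
Otherwise the sum is $O(Z^{1+2\varepsilon})$. By duality, for arbitrary complex $b_n$,
$$\sum_{f\in\mathcal F_N^\circ}\Bigl|\sum_{n\le Z}b_na_f(n)\Bigr|^2\ll(NZ)^{O(\varepsilon)}\bigl(Z+N^{1+r(r+1)/4}Z^{1/2}\bigr)\sum|b_n|^2.\tag{6}$$

*Dyadic pieces.* Put $\eta=1-\sigma_r$, $Y_0=N^{r/(2-4\eta)}$ and $Z_0=N^{r(r+1)/(2-8\eta)}$. Since $1-4\eta=(r^2+2r)\eta$, we have $Y_0Z_0\le N^{1/(2\eta)}$.

Let $D_{f,Y}=\sum_na_f(n)n^{-\beta-it}\rho(n/Y)$. Convexity gives
$$D_{f,Y}\ll N^{r/4+O(\varepsilon)}\,Y^{1/2+\varepsilon-\beta}(1+|t|)^A.$$
So the sum over dyadic $Y$ converges to the continuation of $\sum a_f(n)n^{-s}$ at $s=\beta+it$. The terms $Y>Y_0$ contribute $O(N^{O(\varepsilon)}(1+|t|)^A)$. The terms $Y\le N^\varepsilon$ trivially contribute $O(N^{O(\varepsilon)})$.

For $N^\varepsilon<Y\le Y_0$, let $j$ be the least integer with $Z:=Y^j\ge Z_0$. Then $1\le j\ll1$ and $Z\le N^{1/(2\eta)}$. We have $D_{f,Y}^j=\sum_{n\asymp Z}b_na_f(n)$, where the $b_n$ do not depend on $f$ and $\sum|b_n|^2\ll Z^{1-2\beta+\varepsilon}\le Z^{2\eta-1}$. By (6),
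$$\sum_f|D_{f,Y}|^{2j}\ll N^{O(\varepsilon)}\bigl(Z^{2\eta}+N^{1+r(r+1)/4}Z^{2\eta-1/2}\bigr)\ll N^{1+O(\varepsilon)}.$$
Hölder's inequality gives $\sum_f|D_{f,Y}|^2\ll N^{1+O(\varepsilon)}$. Summing over the $O(\log N)$ values of $Y$ completes the proof. ∎

## 6. Zero-free regions for almost all forms

**Proposition 10.** *Let $r\ge1$ and $\sigma_r<\beta<1$. There are $\delta>0$ and sets $\mathcal E_N$ with $\mathbf P_N(\mathcal E_N)\ll N^{-\delta}$ such that, for $f\notin\mathcal E_N$, the function $\log L_r(s,f)$ is holomorphic and $O(\log N)$ in the region*
$$\Re s\ge\beta,\qquad|\Im s|\le N^\delta.$$
*Under GRH this holds for all $\beta\in(1/2,1)$, with $\mathcal E_N$ as in Theorem 1(c).*

*Proof.* Choose $\beta_0<\beta_1<\beta_2<\beta$, with $\beta_0=1/2$ if $r\le2$ and $\beta_0>\sigma_r$ if $r\ge3$. Sections 4 and 5 bound the second moment of $L_r$ on $\Re s=\beta_0$, because the Euler factors at $p\mid N$ cost only $N^\varepsilon$. For $A$ large, Cauchy's formula in the half-plane gives
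$$\sum_{f\in\mathcal F_N^\circ}\ \sup_{\Re s\ge\beta_1}\Bigl|\frac{L_r(s,f)}{s^A}\Bigr|^2\ll\sum_{f\in\mathcal F_N^\circ}\int_{(\beta_0)}\Bigl|\frac{L_r(s,f)}{s^A}\Bigr|^2|ds|\ll N^{1+\varepsilon}.$$
Fix such an $A\ge2$ and a small $\varepsilon$, and put $T=N^{\varepsilon/A}$. Let $\mathcal B$ be the box $\beta_1\le\Re s\le6$, $|\Im s|\le T+3$. Apart from the CM forms and $O(N^{1-\varepsilon})$ others, we have $L_r(s,f)\ll N^{2\varepsilon}$ on $\mathcal B$.

Write $1/L_r(s,f)=\sum m_f(n)n^{-s}$, and put $B_f(s)=\sum_{n\le X}m_f(n)n^{-s}$ with $X=N^{1/(40r)}$. As a function of the angles, $m_f(n)$ lies in $\mathcal V(n^r)$. Also $B_f(s)\ll X$ for $\Re s\geq1/2$. So Lemma 4 applies to $|B_f(s)|^2$. Since $\mathbb EU_r(\Theta_p)\ll1/p$, it gives
$$\mathbf E_N|B_f(s)|^2\ll\prod_p\bigl(1+O(p^{-1-\Re s}+p^{-2\Re s})\bigr)\ll1\qquad\Bigl(\Re s\ge\frac{\beta_0+\beta_1}2\Bigr).$$
By subharmonicity, $\mathbf E_N\sup_{\mathcal B}|B_f|^2\ll T$. So $|B_f|\le N^\varepsilon$ on $\mathcal B$, outside a set of mass $O(N^{-\varepsilon})$. Let $\mathcal E_N$ consist of all the forms discarded so far.

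Let $f\notin\mathcal E_N$ and $|t_0|\le T$. Consider the circles centred at $3+it_0$ with radii $1<3-\beta_2<3-\beta_1$. The function $L_rB_f-1$ is $O(X^{-1/2})$ on the smallest and $O(N^{3\varepsilon})$ on the largest. By Hadamard's three circles theorem it is $O(X^{-\omega}N^{3\varepsilon})$ on the middle disc, where $\omega>0$ depends only on $\beta_1,\beta_2$.

For small $\varepsilon$ this is $o(1)$, so $L_r$ has no zero in that disc. The Borel–Carathéodory inequality then gives $\log L_r\ll\log N$ on the disc of radius $3-\beta$. This proves the first assertion with $\delta=\varepsilon/A$.

Under GRH the discs are zero-free for every $f$. If $L(s,\mathrm{Sym}^rf)$ has no pole, convexity and Borel–Carathéodory give the same bound. Forms with a pole are CM, so they have total mass $O(N^{-1/2+\varepsilon})$. ∎

## 7. Proof of Theorem 1

**Lemma 11.** *For $\sigma>1/2$ the series $S$ converges almost surely and has a smooth density $\mathcal M_N$. For every $a>0$ we have $\mathbb Ee^{a|S|}\ll_a1$, uniformly in $N$. Moreover $1\ll\|\mathcal M_N\|_\infty\ll e^{O(\omega(N))}$, where $\omega(N)$ is the number of primes dividing $N$.*

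*Proof.* We have
$$g_p(\Theta_p)=p^{-\sigma}\bigl(U_r(\Theta_p)-\mathbb EU_r(\Theta_p)\bigr)+O(p^{-2\sigma}+p^{-1-\sigma}).\tag{7}$$
The main terms are independent, centred and $O(p^{-\sigma})$, and the errors are summable. Kolmogorov's theorem gives convergence, and Hoeffding's inequality gives the exponential moments.

Also $\mathrm{Var}\,g_p(\Theta_p)\sim p^{-2\sigma}$ as $p\to\infty$. For large $|x|$ put $P=(C|x|)^{1/\sigma}$, with $C$ a large constant. For $P<p\le2P$ we have $|xg_p|\le1/2$. Since $\cos u\le1-u^2/3$ for $|u|\le1$,
$$|\mathbb Ee^{ixg_p(\Theta_p)}|^2\le1-\tfrac23x^2\,\mathrm{Var}\,g_p(\Theta_p)\le e^{-2c}$$
for some $c>0$. Hence $|\mathbb Ee^{ixS}|\le\exp\bigl(c\,\omega(N)-c'|x|^{1/\sigma}/\log|x|\bigr)$ with $c'>0$. Fourier inversion gives the smooth density and the upper bound. The lower bound follows from $\mathbb E|S|\ll1$. ∎

Choose $\beta<\min(\sigma,1)$ for which Proposition 10 holds, and take $\mathcal E_N$ from there. We use no other information about the $L$-functions, so the argument proves (c) as well. Put $\ell_f=\log L_r(\sigma,f)$ for $f\notin\mathcal E_N$, and $\ell_f=0$ otherwise. By analytic continuation $\ell_f$ is real, so $L_r(\sigma,f)>0$ outside $\mathcal E_N$.

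**Truncation.** Take $Y\in\mathbb Z+\frac12$ with $Y\asymp(\log N)^{6/(\sigma-\beta)}$, and put
$$S_Y(\theta)=\sum_{p^\nu\le Y,\ p\nmid N}\frac{U_r(\nu\theta_p)}{\nu p^{\nu\sigma}}.$$
Then $S_Y\in\mathcal V(Y^r)$ and $\|S_Y\|_\infty\le Y$. Apply Perron's formula to $\log L_r(\sigma+w,f)$, truncated at height $N^\delta$, and move to $\Re w=\beta-\sigma$. For $f\notin\mathcal E_N$ this gives
$$\ell_f-S_Y(\theta(f))\ll Y^{\beta-\sigma}\log^2N+Y^3N^{-\delta}\log N\ll(\log N)^{-4}.\tag{8}$$
In the model, a variance computation gives $\mathbb E|S-S_Y|\ll Y^{1/2-\sigma}\ll(\log N)^{-4}$.

**Moments.** Let $K$ be the largest even integer with $Y^{rK}\le N^{1/20}$, so that $K\log K\asymp\log N$. Lemma 4 gives
$$\mathbf E_NS_Y^j=\mathbb ES_Y^j+O(N^{-1/12})\qquad(j\le K).\tag{9}$$
As in Lemma 11, $\mathbb Ee^{a|S_Y|}\ll_a1$. Bound the primes $p\le z$ trivially and the rest by Hoeffding's inequality:
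$$(\mathbb ES_Y^K)^{1/K}\ll1+\sum_{p\le z}p^{-\sigma}+\Bigl(K\sum_{p>z}p^{-2\sigma}\Bigr)^{1/2}.\tag{10}$$
With $z=1$ this is $O(\sqrt K)$. If $\sigma<1$, then with $z=K\log K$ it is $O(K(\log N)^{-\sigma})$.

**Characteristic functions.** We claim that, for a small constant $c>0$,
$$\mathbf E_Ne^{ixS_Y}-\mathbb Ee^{ixS_Y}\ll(\log N)^{-4}\qquad(|x|\le cR_\sigma(N)).\tag{11}$$

If $\sigma<1$, expand the exponential to order $K-1$, with remainder at most $|xS_Y|^K/K!$. By (9) and (10), the difference is
$$\ll e^{|x|}N^{-1/12}+\bigl(C|x|(\log N)^{-\sigma}\bigr)^K$$
for a constant $C$. This suffices.

If $\sigma\ge1$, put $Y_i=2^{2^i}$ for $i\geq0$. For $Y_i\le Y$, let $T_i$ be the part of $S_Y$ with $Y_i\le p^\nu<Y_i^2$. Then $T_i\in\mathcal V(Y_i^{2r})$, and $\|T_i\|_\infty\ll Y_i^{1-\sigma}$ by Mertens' theorem. Replace $e^{ixT_i}$ by its Taylor polynomial of degree less than
$$K_i=\bigl\lceil e^2|x|\,\|T_i\|_\infty+\sqrt{\log N}\,\bigr\rceil.$$
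The error is at most $e^{-\sqrt{\log N}}$, uniformly in the angles. So the product $\Phi$ of these polynomials satisfies $\|\Phi-e^{ixS_Y}\|_\infty\ll(\log N)^{-4}$. Moreover $\Phi\in\mathcal V(Z)$ with
$$\log Z\ll|x|\sum_{Y_i\le Y}Y_i^{1-\sigma}\log Y_i+\sqrt{\log N}\,\log Y.$$
The sum is $O(\log\log N)$ if $\sigma=1$, and $O(1)$ if $\sigma>1$. So $Z\le N^{1/20}$ for small $c$, and Lemma 4 gives (11).

**Proof of (a).** By (8) and (9), $\mathbf E_N|\ell_f|\ll1$. Together with (8) and (11), this gives
$$\mathbf E_Ne^{ix\ell_f}-\mathbb Ee^{ixS}\ll\min\bigl(|x|,(\log N)^{-3}\bigr)\qquad(|x|\le cR_\sigma(N)).\tag{12}$$
By Esseen's inequality, the distribution functions of $\ell_f$ and $S$ differ by
$$\ll\frac{\|\mathcal M_N\|_\infty}{R_\sigma(N)}+\int_{|x|\le cR_\sigma(N)}\bigl|\mathbf E_Ne^{ix\ell_f}-\mathbb Ee^{ixS}\bigr|\frac{dx}{|x|}\ll\frac{\|\mathcal M_N\|_\infty}{R_\sigma(N)}.$$
Replacing $\ell_f$ by $\log|L_r(\sigma,f)|$ costs only $\mathbf P_N(\mathcal E_N)\ll N^{-\delta}$.

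**Proof of (b).** We first show that $\mathbf E_Ne^{a|\ell_f|}\ll_a1$ for each $a>0$. The set $\mathcal E_N$ contributes at most $1$.

If $|S_Y|\le K/(10a)$, then
$$\cosh(aS_Y)\le1+\sum_{j\le K,\ j\text{ even}}\frac{(aS_Y)^j}{j!}.$$
The right side is nonnegative everywhere and has bounded mean by (9). By (8), these forms contribute $O(1)$.

By (9), (10) and Markov's inequality, the forms with $|S_Y|>K/(10a)$ have mass at most $(C_a/\sqrt K)^K\ll N^{-c'}$, for some $c'>0$. For $f\notin\mathcal E_N$ we have $\ell_f=o(\log N)$ uniformly. This is trivial for $\sigma\ge2$. For $\sigma<2$, apply the three circles theorem to $\log L_r$, with centre $3$ and radii $1$, $3-\sigma$, $3-\beta$. So these forms contribute $N^{-c'+o(1)}$, and the bound follows.

By Lemma 11, every sequence $N\to\infty$ has a subsequence along which the laws of $S$ converge weakly. By (12) and Lévy's theorem, the laws of $\ell_f$ have the same limit. The exponential moment bounds make $\Psi(S)$ and $\Psi(\ell_f)$ uniformly integrable. Hence $\mathbf E_N\Psi(\ell_f)-\mathbb E\Psi(S)\to0$. The set $\mathcal E_N$ contributes $\Psi(0)\mathbf P_N(\mathcal E_N)=o(1)$. ∎

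## 8. Proof of Proposition 3

If $\sigma>1$, the maximum of the support of $S$ is $-(r+1)\sum_{p\nmid N}\log(1-p^{-\sigma})$, which determines $r$.

Let $\sigma\le1$. Put $F_r(u)=\log\mathbb Ee^{uU_r(\Theta)}$, where $\Theta$ has the Sato–Tate law. The moment $\mathbb EU_r(\Theta)^j$ is the dimension of the space of $SL_2$-invariant polynomials in $v_1,\dots,v_j\in\mathbb C^2$ that are homogeneous of degree $r$ in each $v_i$. For $j\ge2$, multiplication by
$$\det(v_1,v_2)\det(v_2,v_3)\cdots\det(v_j,v_1)$$
embeds this space in the corresponding space for $r+2$. For $j=1$ both spaces are zero. Hence $F_r(u)\ge F_{r_0}(u)$ for $u\ge0$.

As $u\to\infty$ we have $F_r(u)\sim(r+1)u$. So there is $u_0$ such that $F_r(u)-F_{r_0}(u)\ge u$ for $u\ge u_0$. For $x>0$,
$$\log\mathbb Ee^{xS}=\sum_{p\nmid N}F_r(xp^{-\sigma})+O(x).$$
The difference between these quantities for $r$ and $r_0$ is therefore at least
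$$x\sum_{p\nmid N,\ p^\sigma\le x/u_0}p^{-\sigma}-O(x).$$
This is positive for large $x$, because $\sum_pp^{-\sigma}$ diverges. So the two laws differ. ∎
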